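\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bY}{\bar Y}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Long time asymptotics of degenerate diffusions\\ on three-dimensional polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We classify the long time behavior of diffusions on a simple three-dimensional polytope whose generator degenerates quadratically at every facet. Such a classification was known on intervals and polygons. Under hyperbolicity conditions that hold for a dense set of drifts, the diffusion is transient exactly when a piecewise linear flow, computed from the boundary, has an attractor. There are finitely many attractors. Each is a face, a cycle, or a network traversed in random order, and for each we find the limit set of the empirical measures. In the recurrent case we compute the critical moment of the hitting times. Null recurrence occurs for an open set of coefficients, and a single repelling cycle can cause it.
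\\
\noindent\textbf{Key Words:} Degenerate Diffusions; Empirical Measures; Null Recurrence; Heteroclinic Networks; Lyapunov Functions.\\
\noindent\textbf{MSC}: 60J60, 37H30, 35K65, 92D25.
\end{abstract}

\section{Introduction}

We determine the long time behavior of diffusion processes on a three-dimensional polytope when every face of the polytope is invariant.

Let $P=\{\rho_1\ge0,\dots,\rho_d\ge0\}\subset\R^3$ be a compact simple polytope, such as a tetrahedron or a cube. The functions $\rho_i$ are affine and at most $1$ on $P$, and $G_i=P\cap\{\rho_i=0\}$ are the facets. Faces are closed and $P$ counts as a face. For a face $F$, we write $F^\circ$ for its relative interior and $I(F)=\{i:F\subset G_i\}$. The process solves
\[
dX=b(X)\,dt+\sum_k\sigma_k(X)\,dB^k,
\]
where $b$ and the finitely many $\sigma_k$ are smooth vector fields tangent to all facets. In the coordinates $x_i=\rho_i$ at a vertex, its generator takes the form
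\[
L=\sum_{i,j}A_{ij}(x)\,x_ix_j\,\partial_{ij}+\sum_iB_i(x)\,x_i\,\partial_i .
\]
Stochastic replicator dynamics with four strategies is one example. We set $Y_i=-\log\rho_i$ and $a_i=LY_i$. The functions $a_i$ and $\sigma_k\cdot\nabla Y_i$ extend smoothly to $P$.

\begin{assumption}\label{as:ell}
Near each point of each open face $F^\circ$, $L$ is uniformly elliptic in the coordinates formed by $(Y_i)_{i\in I(F)}$ and affine coordinates along $F$.
\end{assumption}

Each $F^\circ$ is then invariant and carries at most one invariant probability measure. Every invariant probability measure is a mixture of these.

\begin{definition}
A face $F$ is \emph{charged} if $F^\circ$ carries an invariant probability measure $\mu_F$. Its \emph{velocity} is $v(F)=\int a\,d\mu_F\in\R^d$, and its \emph{exponents} are the numbers $v_i(F)$, $i\in I(F)$. A charged face $S\subsetneq F$ is a \emph{sink of $F$} if $v_i(S)>0$ for all $i\in I(S)\setminus I(F)$.
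\end{definition}

For $j\notin I(F)$ we have $v_j(F)=0$, since under $\mu_F$ the process $Y_j$ is stationary and $Y_j(t)/t\to v_j(F)$. Positive and negative exponents are averaged versions of the tangent and transverse quadratic boundaries of Bal, Chen and Wang \cite{BCW}.

\begin{assumption}\label{as:exp}
No exponent vanishes.
\end{assumption}

The problem is to decide from boundary data whether the process in $P^\circ$ is positive recurrent, null recurrent or transient, and to describe the empirical measures $\nu_t/t$, where $\nu_t=\int_0^t\delta_{X_s}ds$. Bakhtin, Raqu\'epas and Young \cite{BRY} solved it in dimensions one and two under hyperbolicity assumptions, and left the classification in higher dimensions open. On a polygon, the process is positive recurrent, or converges to a sink, or cycles around the boundary.

We solve the problem in dimension three. At large scales $Y$ follows a piecewise linear flow, which makes a random choice on certain rays. From this flow we read off a finite list of attractors and an exponent $s_*\in(0,\infty]$. Our main result is Theorem \ref{thm:main}, summarized in Table \ref{tab}. The hyperbolicity conditions are Assumptions \ref{as:exp}, \ref{as:index} and \ref{as:flow}. They hold for a dense set of drifts by Proposition \ref{prop:dense}.

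\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Limiting flow & Diffusion & Empirical measures\\
\midrule
attractor: a sink $F$ & transient & converge to $\mu_F$\\
attractor: a cycle & transient & accumulate on a closed polygon\\
attractor: a network $\cA$ & transient & accumulate on an explicit set $\Gamma(\cA)$\\
no attractor, $s_*<1$ & null recurrent & accumulate on measures on $\partial P$\\
no attractor, $s_*>1$ & positive recurrent & converge to $\mu_P$\\
\bottomrule
\end{tabular}
\caption{Long time behavior in dimension three. When there are several attractors, each is chosen with positive probability.}
\label{tab}
\end{table}

The third and fourth rows do not occur for hyperbolic diffusions on polygons. We do not decide the borderline case $s_*=1$, and in the null recurrent case we do not identify the limit set. Assumption \ref{as:ell} is stronger than the irreducibility and H\"ormander conditions used in \cite{BRY}.

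The main tool comes from \cite{BCW}. There, powers of the distance to the boundary, positive at tangent boundaries and negative at transverse quadratic ones, are glued into a function with $LV\le-cV$. This is done on an interval and on a surface with one tangent edge. We build such a function in a full neighborhood of each uncharged facet, where several sinks may compete (Proposition \ref{prop:facet}). It forces the process to choose a sink quickly, and this makes the limiting flow well defined.

\medskip
Sufficient conditions for persistence or extinction in any dimension are due to Bena\"im \cite{Benaim} and Hening and Nguyen \cite{HN}. Lemma \ref{lem:corr} is a form of their average Lyapunov function method. Hening, Nguyen and Schreiber \cite{HNS} classified dissipative systems on the orthant $\R_+^3$. The orthant has a single vertex, and only the three kinds of behavior found on polygons appear there. Recent work treats convergence in law under extinction \cite{BHT} and Lotka--Volterra systems with Volterra--Lyapunov stable interactions \cite{Ram}. Hofbauer and Schreiber \cite{HS} single out cyclic boundary dynamics as a major difficulty.

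We also use ideas from random walks in orthants. Velocities attached to faces go back to Malyshev and Menshikov, see \cite{FMM}, and we pass from scaling limits to drift inequalities as in Dai \cite{Dai}. Ignatyuk and Malyshev \cite{IM} discovered random scattering, and the null recurrence it can cause, for walks in $\mathbb Z_+^4$. Our quantities $\kappa$ and $\varrho$ are analogues of theirs. Piecewise linear models of deterministic flows on polytopes appear in \cite{ADP}, and polygons of time averages in \cite{Gau}. Bramson \cite{Bramson} showed that a divergent limiting path need not prevent positive recurrence, and polynomially rare passages near saddles are studied in \cite{BCP}. We know of no earlier version of the exponent \eqref{eq:sgamma} of a repelling cycle.

\medskip
Section \ref{sec:bdry} constructs the Lyapunov functions and the scattering probabilities. Section \ref{sec:flow} describes the limiting flow. The classification is stated and proved in section \ref{sec:main}, and section \ref{sec:ex} gives two examples on the cube. Density of the hyperbolicity conditions is proved in the Appendix.

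\section{Lyapunov functions near the boundary}\label{sec:bdry}

We write $|y|=\sum_i|y_i|$. The letters $c,C,\eta$ denote positive constants that may change. A smooth function $f$ on $P^\circ$ is \emph{tame} if $Lf$ and all $\sigma_k\cdot\nabla f$ are bounded. Its martingale part $M^f_t=f(X_t)-f(X_0)-\int_0^tLf(X_s)ds$ satisfies
\begin{equation}\label{eq:mart}
\PP_x\Big(\sup_{t\le T}|M_t^f|\ge u\Big)\le2e^{-cu^2/T}.
\end{equation}
If $f$ is tame and $Lf\le-\eta$ on some set, then $V=e^{\epsilon f}$ satisfies $LV\le-\frac12\epsilon\eta V$ there for small $\epsilon>0$. In particular, $f(X)$ increases by $u$ before $X$ leaves that set with probability at most $e^{-\epsilon u}$.

\begin{lemma}[Correctors]\label{lem:corr}
Let $K$ be a union of faces and $f\in C(P)$. If $\mu(f)<0$ for all invariant probability measures $\mu$ on $K$, then $f+L\phi\le-\eta$ near $K$ for some $\phi\in C^\infty(P)$ and $\eta>0$.
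\end{lemma}
\begin{proof}
Otherwise the affine space $\{(f+L\phi)|_K\}$ misses the open cone of negative functions in $C(K)$. The Hahn--Banach theorem gives a probability measure $\mu$ on $K$ with $\mu(f)\ge0$ and $\mu(L\phi)=0$ for all $\phi$. The semigroup preserves $C^\infty(P)$, so $\mu$ is invariant. This is a contradiction.
\end{proof}

\subsection{Edges}

Every vertex is charged. Let $E$ be an edge with endpoints $p,q$. Let $j_p$ be the index in $I(p)\setminus I(E)$, define $j_q$ likewise, and put $Z_E=Y_{j_p}+Y_{j_q}$. We call $E$ \emph{sliding} if $v_{j_p}(p)$ and $v_{j_q}(q)$ are both negative, \emph{splitting} if both are positive, and \emph{crossing} otherwise.

In the coordinate $\xi=Y_{j_q}-Y_{j_p}\in\R$ we have $L|_E=A\partial_\xi^2+B\partial_\xi$. Here $A$ is bounded above and below, $B(-\infty)=-v_{j_p}(p)$ and $B(+\infty)=v_{j_q}(q)$. The speed density $w=A^{-1}\exp\int B/A$ is therefore integrable exactly when $E$ is sliding. So the charged edges are the sliding ones. For such an edge there is $N_1$ with
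\begin{equation}\label{eq:Z}
LZ_E\le-\eta\quad\text{on }\{Z_E\ge N_1\},\text{ near }E.
\end{equation}

\begin{lemma}\label{lem:integral}
Let $E$ be sliding or crossing, and let $\ell$ be a linear form that vanishes at $v(F)$ for all charged $F\subset E$. There is a bounded tame $\phi$ with $|L(\ell(Y)+\phi)|\le C\dist(\cdot,E)$ near $E$. The functions $\sigma_k\cdot\nabla\phi$ extend continuously to a neighborhood of $E$ and vanish at $p$ and $q$.
\end{lemma}
\begin{proof}
Label the endpoints so that $v_{j_p}(p)<0$. On $E$, the function $f=\ell(a)$ is $O(e^{-|\xi|})$. Define
\[
\phi'(\xi)=-\frac1{A(\xi)w(\xi)}\int_{-\infty}^\xi fw,
\]
so that $A\phi''+B\phi'=-f$. Then $\phi'$ and $\phi''$ decay exponentially at both ends. In the sliding case, we use $\int_\R fw=0$ to see this at $+\infty$. Now regard $\phi(\xi)$ as a function on $P^\circ$. The functions $f,A,B$ extend smoothly to $P$ with $L\phi=A\phi''+B\phi'$. A point $x$ near $E$ is within $C\dist(x,E)$ of the point of $E$ with the same value of $\xi$. This gives the bound.
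\end{proof}

\subsection{Facets}

Fix $G=G_i$. Let $J$ index the facets adjacent to $G$, and write $y^\perp=(y_j)_{j\in J}$. For each vertex $p$ with $I(p)=\{i,j,k\}$ and $v_j(p)<0<v_k(p)$, draw an arrow $j\to k$ of weight $v_k(p)/|v_j(p)|$. If the arrows form a directed cycle around $G$, we call $G$ \emph{cyclic} and let $\Pi_G$ be the product of the weights. All edges of a cyclic facet are crossing, and it has no sink.

\begin{assumption}\label{as:index}
Every cyclic facet has $\Pi_G\ne1$.
\end{assumption}

We call $G$ a \emph{junction} if it has a sink, and a \emph{spiral} if it is cyclic with $\Pi_G>1$. Which facets are charged is known from \cite{BRY}. We need the following quantitative form, valid also off the facet.

\begin{proposition}\label{prop:facet}
\begin{enumerate}
\item[(i)] If $G$ is not a spiral, there is a form $W=\sum_{j\in J}c_jy_j$, $c_j>0$, with $W(v(F))<0$ for every charged $F\subsetneq G$ that is not a sink of $G$. If $G$ is a spiral, there is a form $H$ of the same kind that is positive at the velocities of all its vertices.
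\item[(ii)] If $G$ is neither a junction nor a spiral, it is charged.
\item[(iii)] If $G$ is a junction or a spiral, it is not charged, and there is a tame $\Phi$ with
\begin{equation}\label{eq:Phi}
|\Phi|\le C(1+|Y^\perp|),\qquad L\Phi\le-\eta\ \text{ near }G.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $W$ we need only that $c_j$ exceed $c_k$ times the weight, for each arrow $j\to k$. This can be arranged if there is no directed cycle, or if $\Pi_G<1$. The reverse inequalities can be arranged if $\Pi_G>1$.

(ii) Start the process in $G^\circ$ and let $\mu$ be a limit point of $\E\nu_t/t$. It is invariant, and $\mu(W(a))\ge0$ because $W(Y)\ge0$. By (i), $\mu$ is not carried by $\partial G$.

(iii) We construct functions near the sinks and then glue them.

\paragraph{Boundary construction.} For a vertex sink $S$ with $I(S)=\{i,j,k\}$, let
\[
H_S=-\delta^{-1}\log(\rho_j^\delta+\rho_k^\delta).
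\]
Then $LH_S\ge\min(a_j,a_k)-C\delta$, which is positive near $S$ for small $\delta$. For an edge sink $S=G\cap G_j$, let
\[
H_S=Y_j-C_1Z_S+\phi_S .
\]
For large $C_1\ge1$, the drift of $Y_j-C_1Z_S$ has positive mean under the three ergodic measures on $S$, and $\phi_S$ is the corrector given by Lemma \ref{lem:corr}. For a spiral, let $S=\partial G$ and $H_S=H(Y)+\phi_S$, again with a corrector. There are then a neighborhood $O$ of $G$ and a number $N$ such that
\begin{equation}\label{eq:trap}
\text{the sets }O\cap\{H_S\ge N\}\text{ are disjoint, and }LH_S\ge\eta\text{ on each.}
\end{equation}

\paragraph{Gluing.} Let $\psi$ be smooth and convex, with $\psi=0$ on $(-\infty,N]$ and $\psi'=1$ on $[N+1,\infty)$. Let $\chi:P\to[0,1]$ be a sum of continuous bumps, one at a point of $S^\circ$ for each sink, or one at each vertex for a spiral. Take them so narrow that $\chi>0$ implies $\max_SH_S\ge N+1$. For a spiral put $W=0$.

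For large $K$, the function $W(a)-K\chi$ has negative mean under every ergodic measure on $G$. This includes $\mu_G$, should it exist, because it would have full support in $G$ and $W(v(G))=0$. Let $\phi$ be a corrector for this function and set
\[
\Phi=W(Y)+\phi-\frac K\eta\sum_S\psi(H_S).
\]
By convexity and \eqref{eq:trap}, $\sum_SL\psi(H_S)\ge\eta\chi$ on $O$. This gives \eqref{eq:Phi}. The function $\Phi$ is also defined on $G^\circ$, where $\Phi(X_t)\to-\infty$ almost surely. So $G$ is not charged.
\end{proof}

The function $V=e^{\epsilon\Phi}$ is the Lyapunov function announced in the introduction.

\subsection{Scattering at a junction}

\begin{lemma}\label{lem:scatter}
Let $G=G_i$ be a junction and $E=G\cap G_j$ a sliding edge with $v_j(E)<0$. There are numbers $\pi(E,S)>0$, indexed by the sinks of $G$ and summing to one, with the following property. Let $x_n\in P^\circ\cup G^\circ$ satisfy $Y_j(x_n)\to\infty$ and $Z_E(x_n)/Y_j(x_n)\to0$. Let $t_n$ be times such that, in $\PP_{x_n}$-probability,
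\[
\inf_{t\le t_n}Y_i(t)\to\infty,\qquad \max_SH_S(X_{t_n})\to\infty .
\]
Then the probability that this maximum is attained at $S$ tends to $\pi(E,S)$.
\end{lemma}
\begin{proof}
Write $Z=Z_E$. On $G^\circ$ we have $\Phi(X_t)\to-\infty$, so exactly one $H_S(X_t)$ tends to infinity. Let $h_S(x)$ be the probability of this event. It is $L$-harmonic on $G^\circ$, and it is positive by \eqref{eq:trap} and ellipticity.

\paragraph{The entrance law is tight.} For large $l$, let $\tau_l$ be the first time that $Y_j\le l$ or that $X$ leaves a fixed small neighborhood of $G$. By Lemma \ref{lem:corr}, there is $f=Y_j+C_1Z+\phi$ with $Lf\le-\eta$ near $E$. Put
\[
V_1=e^{\epsilon(Z-\delta Y_j)},\qquad V_2=e^{-\epsilon\delta f},
\]
with $\delta,\epsilon\in(0,1)$ small. By \eqref{eq:Z}, $LV_1\le0$ on $\{Z\ge N_1\}$. Hence $(LV_1)^+\le CV_2\le C'LV_2$ near $E$. Since $V_2\le Ce^{-\epsilon\delta l}$ up to time $\tau_l$, we get $\E\int_0^{\tau_l}(LV_1)^+dt\le Ce^{-\epsilon\delta l}$. Optional stopping gives
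\begin{equation}\label{eq:tight}
\PP_x\Big(\sup_{t\le\tau_l}\big(Z-\delta(Y_j-l)\big)\ge K\Big)\le e^{-\epsilon K}\big(C+e^{\epsilon\delta l}V_1(x)\big).
\end{equation}

\paragraph{The function $h_S$ flattens.} Let $\pi(E,S)$ be the lower limit of $h_S$ as $Y_j\to\infty$ in $G^\circ\cap\{Z\le N_1\}$. For any $K$, the lower limit in $\{Z\le K\}$ is at least $\pi(E,S)$, since by \eqref{eq:Z} the process reaches $\{Z\le N_1\}$ from there in a tight time. Choose points with $Z\le N_1$ and $Y_j=l_k\to\infty$ along which $h_S\to\pi(E,S)$. The operator $L|_G$ is uniformly elliptic with bounded coefficients in the coordinates $(\xi,Y_j)$. Harnack's inequality, applied to $h_S-\pi(E,S)+o(1)\ge0$, shows that $h_S\to\pi(E,S)$ uniformly on
\[
\Delta_{k,K}=G^\circ\cap\{Y_j=l_k,\ Z\le K\}\qquad\text{as }k\to\infty,\text{ for each }K.
\]

\paragraph{Conclusion.} Fix $K$, then a large $k$. Note that $V_1(x_n)\to0$. Off the event in \eqref{eq:tight} we have $Z\le Y_j$ up to time $\tau_{l_k}$, so all $H_S$ stay bounded above. Thus, with probability at least $1-Ce^{-\epsilon K}-o(1)$, we have $\tau_{l_k}<t_n$ and $X_{\tau_{l_k}}$ is at distance $o(1)$ from the compact set $\Delta_{k,K}$.

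From a point close to $x\in\Delta_{k,K}$, the process follows the one started at $x$ for a long fixed time. By then one $H_S$ is large, and by \eqref{eq:trap} it stays above $N$ until $t_n$ with high probability. So $S$ is selected with probability $h_S(x)+o(1)$. Letting $n$, $k$ and $K$ tend to infinity in this order gives the limit. Keeping $k$ and $K$ large and fixed shows that it is positive.
\end{proof}

\section{The limiting flow}\label{sec:flow}

\subsection{Trajectories}

Let $C_F=\{y\in\R_+^d:y_j=0\text{ for }j\notin I(F)\}$ and $\cC=\bigcup_FC_F$. The relative interior $C_F^\circ$ is called a \emph{chamber}, a \emph{wall} or a \emph{ray} when $F$ is a vertex, an edge or a facet. Walls and rays inherit the names of their faces. The set of directions $\cC\cap\{|y|=1\}$ is a copy of the boundary of the dual polytope, hence a two-sphere.

For a large constant $N_*$, the vector $\bY=((Y_i-N_*)^+)_i$ always lies in $\cC$. The sets $\{|\bY|\le r\}$ are compact in $P^\circ$.

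\begin{definition}\label{def:traj}
A \emph{trajectory} is a path $y(t)=y(0)+\sum_F\theta_F(t)v(F)$ in $\cC$, the sum being over charged faces, such that:
\begin{enumerate}
\item[(a)] the $\theta_F\ge0$ are nondecreasing, $\sum_F\theta_F(t)=t$, and $\theta_F$ increases only when $y\in C_F$;
\item[(b)] if $G_i$ is not charged and $y_i>0$ on $[s,t]$, then $|y^\perp(s)|+|y^\perp(t)|\ge(\eta/C)(t-s)$, with the constants of \eqref{eq:Phi}.
\end{enumerate}
Its \emph{occupation measure} is $\theta(t)=\sum_F\theta_F(t)\mu_F$.
\end{definition}

Trajectories are uniformly Lipschitz. They are preserved by the dilations $y\mapsto ry(\cdot/r)$ and by locally uniform limits. We follow them only until they reach $0$.

\begin{lemma}\label{lem:rules}
Let $F$ be a proper face. On a time interval where $y_i>0$ for all $i\in I(F)$, the following hold.
\begin{enumerate}
\item[(i)] If $F$ is charged, $y$ reaches $C_F$ within time $C\dist(y,C_F)$ and then moves in it with velocity $v(F)$.
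\item[(ii)] A crossing wall is crossed instantly, always in the same direction. Splitting walls and spiral rays are not visited at positive times.
\item[(iii)] From the ray of a junction $G$, the path leaves at once with velocity $v(S)$, where $S$ is a sink of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the $\theta_{F'}$ with $F'\subset F$ increase on the interval.

(i) This is clear for a vertex. For an edge take $W=y_{j_p}+y_{j_q}$, and for a facet take $W$ from Proposition \ref{prop:facet}. Then $\frac d{dt}W(y)\le-\eta(1-\dot\theta_F)$, and $\dot\theta_F=0$ while $W(y)>0$.

(ii) For a crossing wall, $y_{j_q}-y_{j_p}$ is strictly monotone. In the other two cases, the nonnegative quantity $y_{j_p}+y_{j_q}$ or $H(y)$ is strictly increasing.

(iii) Let $y(t_0)$ lie on the ray. By (b), $y^\perp\ne0$ just after $t_0$. By (i) and (ii), at almost all such times $y$ lies in some $C_{F'}^\circ$ with $F'\subsetneq G$ charged, and has velocity $v(F')$. Since $W(y)$ grows from zero, $F'$ is a sink of $G$ at times arbitrarily close to $t_0$. But $y$ cannot leave the cone of a sink of $G$ during the interval.
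\end{proof}

After time $0$, the only choices that a trajectory makes are thus at junction rays. A passage through a chamber $p$, entering by $\{y_3=0\}$ and leaving by $\{y_1=0\}$, is the linear map
\begin{equation}\label{eq:passage}
(y_1,y_2)\mapsto(y_3',y_2')=\Big(\frac{v_3(p)}{|v_1(p)|}\,y_1,\ y_2+\frac{v_2(p)}{|v_1(p)|}\,y_1\Big).
\end{equation}
The induced map of directions preserves left and right, as seen by the moving point on the sphere.

\subsection{Cycles, networks and attractors}

A \emph{cycle} is a trajectory, taken up to dilation, that meets only chambers and crossing walls and returns to a wall at $\Pi$ times its starting point. The first return map to that wall is linear near the cycle. Its eigenvalues are $\Pi$ and some $\Pi'>0$. The cycle is \emph{expanding} if $\Pi>1$, \emph{attracting} if $\Pi'<\Pi$, and \emph{repelling} if $\Pi'>\Pi$.

An \emph{arc} $\alpha$ is given by a junction $G_i$ and one of its sinks $S$. It is the path that leaves the basis vector $e_i$ with velocity $v(S)$ and obeys Lemma \ref{lem:rules}, up to its next visit $m_\alpha e_{i'}$ to a junction ray. It is \emph{terminal} if there is no such visit. A nonterminal arc has finitely many segments, since junctions are not cyclic.

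Suppose that $\alpha$ arrives along the sliding wall of an edge $E$. For each arc $\beta=(G_{i'},S')$ put $\pi_{\alpha\beta}=\pi(E,S')$. Under (a) below, this defines a Markov chain on the finite set of arcs, stopped at terminal arcs. A \emph{network} is a closed irreducible class of nonterminal arcs. With $\bar\pi$ its stationary law, its growth rate is
\[
\kappa=\sum_\alpha\bar\pi_\alpha\log m_\alpha .
\]

\begin{assumption}\label{as:flow}
(a) The last segment of each nonterminal arc lies in a sliding wall, not in a chamber. (b) Each cycle has $\Pi\ne1$ and $\Pi\ne\Pi'$. (c) Each network has $\kappa\ne0$.
\end{assumption}

\begin{definition}
An \emph{attractor} is a sink of $P$, an expanding attracting cycle, or a network with $\kappa>0$. Its \emph{directions} are the points $y/|y|$ for $y=v(F)$, for $y$ on the cycle, or for $y$ on the arcs, respectively. The set $\Gamma(\cA)$ is the closure of all the measures $\theta(t)/t$, over paths that leave the origin at time $0$ and run along the attractor $\cA$ on $(0,t]$.
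\end{definition}

For a sink, the path is $tv(F)$ and $\Gamma=\{\mu_F\}$. For a cycle, $\theta$ is piecewise linear with $\theta(\Pi t)=\Pi\theta(t)$, so $\Gamma$ is a closed polygon. For a network, the paths are the left-infinite chains of its dilated arcs that have finite total duration. In the last two cases $\Gamma$ is not a point, because $\int a\,d\theta(t)/t=y(t)/t$ is not constant.

\begin{proposition}\label{prop:PB}
There are finitely many cycles. Suppose that a trajectory never reaches $0$ and visits junction rays finitely often. Then it lies on an expanding repelling cycle, or it eventually moves in $C_F$ with velocity $v(F)$ for a sink $F$ of $P$, or its direction converges to an expanding attracting cycle.
\end{proposition}
\begin{proof}
In the chambers and crossing walls, trajectories are unique in both time directions and project to the orbits of a flow on the sphere. By the Jordan curve theorem, the successive directions in which such an orbit crosses a given wall form a monotone sequence. So a cycle crosses each wall at most once per turn. There are finitely many such itineraries, and each carries at most two cycles by Assumption \ref{as:flow}(b).

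Consider the trajectory after its last junction. If it meets a sliding wall or a charged ray, or stops crossing walls, it eventually stays in one $C_F^\circ$ with velocity $v(F)$. Then $F$ is a sink of $P$.

Otherwise it crosses infinitely many walls, at times tending to infinity. Each wall is cut into at most two sectors on which the next wall is constant. By monotonicity, the itinerary is eventually periodic. The crossing directions on one of its walls converge to an eigenvector $e$ of the return matrix, lying in the closed wall. Apply the invertible maps \eqref{eq:passage} to $e$. Each passage either has zero duration and takes place on a ray, or runs through the open chamber.

Suppose all durations vanish. Then the itinerary winds around the ray of a cyclic facet $G$, and both $|y^\perp|$ and the duration of the $n$th turn are of order $\Pi_G^n$. The total time is infinite, so $\Pi_G>1$ and $|y|=O(\Pi_G^n)$. The direction then does not converge to the ray, a contradiction.

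Suppose next that some duration is positive and the limit path meets a ray. By periodicity, each ray that it meets is left through an open chamber, whose vertex is then a sink of that facet. So these rays are junctions, and an arc ends in a chamber. This contradicts Assumption \ref{as:flow}(a).

Hence $e$ lies on a cycle. The total time is infinite, so $\Pi>1$. If $\Pi'>\Pi$, convergence of directions forces the trajectory to lie on the cycle, and by backward uniqueness it always did.
\end{proof}

We also need neighborhoods of the repelling cycles. Fix a wall of such a cycle. At a point near the cycle, let $(R,z)$ be the coordinates of the last crossing of this wall in the eigenbasis for $(\Pi,\Pi')$, and let $u\in[0,1)$ be the elapsed fraction of the turn. The function $(\Pi'/\Pi)^u|z|/R$ is continuous, homogeneous of degree zero, and strictly increasing along trajectories off the cycle. Its sublevel sets give arbitrarily thin open conic neighborhoods $\cN$ of the expanding repelling cycles such that
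\begin{equation}\label{eq:N}
y(0)\notin\cN\ \Longrightarrow\ y(t)\notin\overline\cN\quad\text{for all $t>0$ before $y$ reaches $0$.}
\end{equation}

\subsection{Approximation of the diffusion}

We measure differences of measures in the norm $\|\cdot\|$ dual to the Lipschitz functions on $P$.

\begin{lemma}\label{lem:shadow}
Let $T,\epsilon>0$. There is $c>0$ such that, if $r=|\bY_0|$ is large, then with probability at least $1-e^{-cr}$ some trajectory satisfies
\[
|\bY_{rt}/r-y(t)|+\|\nu_{rt}/r-\theta(t)\|\le\epsilon,\qquad0\le t\le T.
\]
\end{lemma}
\begin{proof}
List as $f_1,f_2,\dots$ the functions $Y_i$, the functions $\Phi$ of the uncharged facets, and a $C^2$-dense sequence in $C^\infty(P)$. By \eqref{eq:mart}, it suffices to find $n$ such that the conclusion holds for every continuous path in $P^\circ$ with $r\ge n$ and $\max_{k\le n}\sup_{t\le rT}|M_t^{f_k}|\le r/n$.

Suppose there is a counterexample for each $n$, of size $r_n$. Along a subsequence, $\nu_{r_nt}/r_n\to\int_0^t\mu_udu$ and $\bY_{r_nt}/r_n\to y(t)=y(0)+\int_0^t\mu_u(a)du$ uniformly. Moreover $\int_0^t\mu_u(Lf)du=0$ for all smooth $f$ and all $t$. So $\mu_u$ is invariant for almost every $u$, and we may write $\mu_u=\sum_F\dot\theta_F(u)\mu_F$. Where $y_i>0$, the measure $\mu_u$ is carried by $G_i$. This is condition (a) of Definition \ref{def:traj}, and (b) follows from \eqref{eq:Phi}. The limit is a trajectory, a contradiction.
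\end{proof}

\begin{lemma}\label{lem:law}
Let $r_n=|\bY(x_n)|\to\infty$. The laws of $\bY_{r_n\cdot}/r_n$ under $\PP_{x_n}$ are tight, and every limit is a random trajectory. Given that at time $t$ it is sliding along the wall of $E$ toward a junction ray, and given its past, it selects the sink $S$ there with probability $\pi(E,S)$. In particular its successive arcs form a Markov chain with transitions $\pi_{\alpha\beta}$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:shadow}. Let $t=0$. All trajectories from the limit point reach the ray at the same time $t_*$, and lie in some $C_S^\circ$ at a slightly later time $t_*+\delta$. Lemma \ref{lem:scatter} applies with $t_n=r_n(t_*+\delta)$. This holds along every sequence of starting points with such a limit, so the Markov property at time $r_nt$ gives the claim for general $t$. For the last statement, partition according to a rational time spent on the last segment of the current arc.
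\end{proof}

\section{Long time behavior in dimension three}\label{sec:main}

Let $\varrho(s)$ be the spectral radius of the matrix $(\pi_{\alpha\beta}m_\beta^s)$, indexed by the nonterminal arcs that belong to no attractor. We put $\varrho=0$ if there are none. Each nonzero irreducible block either has spectral radius below one at $s=0$, or is a network, with spectral radius $1+\kappa s+O(s^2)$ and $\kappa<0$. Also $\log\varrho$ is convex. So there is $s_1\in(0,\infty]$ with $\varrho<1$ on $(0,s_1)$ and $\varrho>1$ on $(s_1,\infty)$. For an expanding repelling cycle $\gamma$, let
\begin{equation}\label{eq:sgamma}
s_\gamma=\frac{\log\Pi'}{\log\Pi}-1>0 .
\end{equation}
Let $s_*$ be the minimum of $s_1$ and all the $s_\gamma$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:ell}, \ref{as:exp}, \ref{as:index} and \ref{as:flow} hold, and let $X_0=x\in P^\circ$.
\begin{enumerate}
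\item[(i)] Suppose there is an attractor. Then almost surely $|Y_t|\to\infty$, and for one attractor $\cA$, the limit points of $Y_t/|Y_t|$ are the directions of $\cA$ and the limit points of $\nu_t/t$ form the set $\Gamma(\cA)$. Each attractor is selected with positive probability.
\item[(ii)] Suppose there is no attractor. Then $X$ is recurrent. For a closed ball $D\subset P^\circ\setminus\{x\}$, the hitting time $\tau_D$ satisfies
\[
\E_x\tau_D^s<\infty\quad\text{for }0<s<s_*,\qquad\E_x\tau_D^s=\infty\quad\text{for }s>s_*.
\]
If $s_*>1$, then $P$ is charged and $\nu_t/t\to\mu_P$ almost surely. If $s_*<1$, then $X$ is null recurrent, and almost surely all limit points of $\nu_t/t$ are carried by $\partial P$.
\end{enumerate}
\end{theorem}

\subsection{Outline of proof}

We cut the path into steps, each lasting a time proportional to $|\bY|$. Near an attractor, the size grows geometrically and the probabilities of a failed step are summable, so the process is captured (Lemma \ref{lem:capture}). Near a repelling cycle, only the noise moves the process away, and we need fluctuations of order $|\bY|^{1/2}$ (Lemma \ref{lem:repel}). A drift inequality then shows that the process reaches a compact set or the vicinity of an attractor (Proposition \ref{prop:drift}).

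\subsection{Gates and steps}

Choose a base point $y_\alpha$ for each object $\alpha$ of the following three kinds. For a sink $F$ of $P$ it is $v(F)$. For an expanding cycle it is a crossing point on a wall, called the base wall. For a nonterminal arc it is an interior point of the last segment. The \emph{gate} $\cB_\alpha$ is a thin open conic neighborhood of $y_\alpha$ in $\cC$. Let $\cB$ be the union of the gates that belong to attractors.

A \emph{step} from $\bY_0\in\overline{\cB_\alpha}$ runs the diffusion for as long as the trajectory from $\bY_0$ needs to do the following.
\begin{itemize}
\item For a sink: run for time $n|\bY_0|$, with $n$ fixed.
\item For a cycle: make $n$ turns and arrive at the base wall.
\item For an arc: reach the junction and follow the next arc $\beta$ to a multiple of $y_\beta$. Here $\beta$ is given by the largest $H_S(X)$ at a time $\delta|\bY_0|$ after the scheduled arrival at the junction, with $\delta$ small. If $\beta$ is terminal, the step ends then.
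\end{itemize}
The duration is a stopping time bounded by $C|\bY_0|$. The step is \emph{$\epsilon$-accurate} if $(\bY,\nu)$ stays within $\epsilon|\bY_0|$ of this trajectory and its occupation measure. Given the sink, the trajectory is unique. So compactness and Lemma \ref{lem:shadow} give, for each $\epsilon>0$ and large $|\bY_0|$,
\begin{equation}\label{eq:acc}
\PP(\text{the step is not $\epsilon$-accurate})\le e^{-c(\epsilon)|\bY_0|}.
\end{equation}
The word \emph{accurate} refers to a fixed small $\epsilon$. A prime denotes a value at the end of a step.

\paragraph{Transport of linear forms.} Suppose a trajectory passes from a chamber $p$ to a chamber $q$ through a crossing wall. Let $\ell$ be a form in the coordinates $I(q)$ with $\ell(v(q))=0$. Add the multiple of $y_{j_p}$ that makes it vanish at $v(p)$ too. At a time in the middle of the passage through $p$, delete the term in $y_{j_q}$, and continue backward in the same way. The resulting piecewise linear function is constant along the trajectory.

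During an accurate step, the added or deleted terms are bounded at the switching times. Between these times, $X$ is exponentially close to the relevant edge. By Lemma \ref{lem:integral}, the increment of this function along $Y$ is therefore $O(1)$ plus finitely many increments of martingale parts of tame functions.

\medskip
Let an arc $\alpha$ arrive at the junction $G_i$ along the wall of $E=G_i\cap G_j$. Let $\ell_\alpha$ be $y_i$ plus the combination of $y_j,y_{j_p},y_{j_q}$ that makes it vanish at $v(E)$, $v(p)$ and $v(q)$. On the gate, $R=\ell_\alpha(\bY)$ is the height at which the trajectory meets the ray.

\begin{lemma}\label{lem:arc}
Outside an event of probability $Ce^{-cR^{1/3}}$, a step from $\overline{\cB_\alpha}$ that selects a nonterminal arc $\beta$ satisfies $R'=m_\beta R+O(R^{2/3})$.
\end{lemma}
\begin{proof}
By \eqref{eq:mart} and \eqref{eq:acc}, we may assume that the step is accurate and that the finitely many martingales below stay under $R^{2/3}$ in absolute value.

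Let $u_1$ be the first time that $Y_j\le R^{2/3}$. Until then $X$ is within $Ce^{-R^{2/3}}$ of $E$. So $\ell_\alpha(Y)=R+O(R^{2/3})$ by Lemma \ref{lem:integral}. By \eqref{eq:Z}, and because the gate is thin, $Z_E$ falls to $O(R^{2/3})$ before $u_1$ and stays there. The trajectory leaves the wall, so $u_1$ occurs during the step. We get $Y_{u_1}=Re_i+O(R^{2/3})$.

Put $u_2=u_1+C_2R^{2/3}$ with $C_2$ large, so that still $Y_{u_2}=Re_i+O(R^{2/3})$. From $u_2$ on, and while $X$ is near $G_i$, \eqref{eq:Phi} gives $\Phi\le-R^{2/3}$. Hence $H_S\ge cR^{2/3}$ for one fixed sink $S$, the one that defines $\beta$. So $X$ is within $Ce^{-cR^{2/3}}$ of $S$.

Now transport $\ell_\beta$ backward along $\beta$. If $S$ is an edge, $\beta$ is a single segment and no transport is needed. The resulting form vanishes at $v(S)$ and equals $m_\beta$ at $e_i$. Its increment from $u_2$ to the end of the step is $O(R^{2/3})$.
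\end{proof}

\subsection{Capture by an attractor}

Let $\Omega_\cA$ be the event described in Theorem \ref{thm:main}(i) for the attractor $\cA$. It is invariant under time shifts.

\begin{lemma}\label{lem:capture}
$\PP_x(\Omega_\cA)\to1$ as $\bY(x)\to\infty$ in the closed gates of $\cA$.
\end{lemma}
\begin{proof}
We perform steps for as long as they are accurate. Let $T_k$ be the end of the $k$th step.

\paragraph{Case I: a sink or a cycle.} For a thin gate and large $n$, the step map of the trajectories sends the closed gate into the open gate and multiplies norms by at least $3$. Its iterates converge in direction to $y_\alpha$, uniformly. So an accurate step ends in the gate and at least doubles $|\bY|$. By \eqref{eq:acc}, all steps are accurate with probability tending to one. By Borel--Cantelli, their accuracies then tend to zero.

It follows that the direction of $\bY_{T_k}$ converges to that of $y_\alpha$. After rescaling, any fixed number of consecutive steps converges to the corresponding piece of the self-similar path, together with its occupation measure. Earlier steps have geometrically small weight. This gives both limit sets.

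\paragraph{Case II: a network.} Let $\alpha_k$ and $R_k$ be the arc and the height at time $T_k$. By Lemma \ref{lem:law}, the conditional law of $\alpha_{k+1}$ is within $o(1)$ of $\pi_{\alpha_k\cdot}$ when $R_k$ is large. Let $g$ solve $\sum_\beta\pi_{\alpha\beta}(\log m_\beta+g_\beta)=g_\alpha+\kappa$. While $R_k$ is large, $g_{\alpha_k}+\sum_{1\le l\le k}\log m_{\alpha_l}$ has bounded increments and drift at least $\kappa/2$. Azuma's inequality, \eqref{eq:acc} and Lemma \ref{lem:arc} show that, with probability tending to one, all steps are accurate and
\[
R_k\ge R_0^{1/2}e^{\kappa k/4},\qquad R_{k+1}=m_{\alpha_{k+1}}R_k\big(1+O(R_k^{-1/3})\big)\qquad\text{for all }k.
\]
Again the accuracies tend to zero. The relative errors above are summable, so $R_k/(m_{\alpha_1}\cdots m_{\alpha_k})$ has a positive limit. Thus, after a time change $t\mapsto t(1+o(1))$, the direction and the empirical measure are asymptotic to those of an exact chain of the arcs $\alpha_1,\alpha_2,\dots$

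Since $\kappa>0$, some loop of the network has product of multipliers above one. Repeating it in the past, we extend the exact chain back to the origin in finite time. So all limit points of $\nu_t/t$ lie in $\Gamma(\cA)$.

Conversely, $R_ke^{-\kappa k/8}$ sets a new record infinitely often, and at these stopping times $T_k\le CR_k$. Fix a finite chain of arcs of the network. After each record, with probability bounded below, the process follows a connecting chain of bounded length and then the given one. By the conditional Borel--Cantelli lemma, this happens infinitely often. In particular all directions of $\cA$ are limit points. Now take a path from the definition of $\Gamma(\cA)$, and delete an initial piece that ends at a very small height. Each time the process follows the remaining chain as above, its earlier history has small relative duration. So every point of $\Gamma(\cA)$ is a limit point.
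\end{proof}

\subsection{Escape from a repelling cycle}

Let $\gamma$ be a cycle with $1<\Pi<\Pi'$. Extend the coordinates $(R,z)$ on the base wall to linear forms that vanish at the velocities of the two adjacent chambers, and evaluate them at $\bY$. On the gate, $R$ is comparable to $|\bY|$. Put
\[
\zeta=z/\sqrt R,\qquad\Lambda=\Pi'/\sqrt\Pi=\Pi^{s_\gamma+1/2}.
\]
Transporting the two forms along a step of $n$ turns gives, if the step is accurate,
\begin{equation}\label{eq:lin}
R'=\Pi^n(R+M_1)+O(1),\qquad z'=(\Pi')^n(z+M_2)+O(1).
\end{equation}
Here $M_1,M_2$ are terminal values of continuous martingales with quadratic variation at most $C_nR$. We take the accuracy so fine that $\frac12\Pi^nR\le R'\le2\Pi^nR$.

Let $R\to\infty$ with $\zeta$ bounded and $\bY/R$ convergent. By \eqref{eq:acc} and Lemma \ref{lem:integral}, $\langle M_2\rangle/R$ converges in probability to a constant $\varsigma^2$. This constant is a sum over chamber passages of the duration times the variance rate of the transported form at that vertex. By Assumption \ref{as:ell}, the $k$th turn contributes an amount of order $\Lambda^{-2k}$. Hence
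\begin{equation}\label{eq:clt}
\Lambda^{-n}\zeta'-\zeta\Rightarrow\varsigma\,\mathsf N,\qquad c\le\varsigma\le C,
\end{equation}
where $\mathsf N$ is standard normal and $c,C$ do not depend on $n$.

\begin{lemma}\label{lem:repel}
\begin{enumerate}
\item[(i)] Let $0<\vartheta<1$, $0<s<\vartheta s_\gamma$, and $U_\gamma=R^{s+\vartheta/2}(1+|\zeta|)^{-\vartheta}$. For large $n$, a thin gate and large $R$, we have $\E[U_\gamma';\text{the step is accurate}]\le\frac14U_\gamma$.
\item[(ii)] Let $s>s_\gamma$. Then $\E_x\tau_D^s=\infty$ if $\bY(x)$ is in the gate, $|\zeta|\le1$ and $R$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The number $\omega=\Pi^{s+\vartheta/2}\Lambda^{-\vartheta}=\Pi^{s-\vartheta s_\gamma}$ is less than one. Take starting points with $R\to\infty$, and pass to a subsequence. If $\zeta$ converges, then by \eqref{eq:clt} the upper limit of $\E[U_\gamma';\text{accurate}]/U_\gamma$ is at most
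\[
C\omega^n(1+|\zeta|)^\vartheta\,\E|\zeta+\varsigma\mathsf N|^{-\vartheta}\le C'\omega^n,
\]
because $\vartheta<1$. If $|\zeta|\to\infty$, Chebyshev's inequality gives $\PP(|M_2|>|z|/2)\le C_n\zeta^{-2}=o(|\zeta|^{-\vartheta})$, and \eqref{eq:lin} gives the same bound. The constant $C'$ does not depend on $n$.

(ii) If $|\zeta|\le1$ and $R$ is large, then by \eqref{eq:clt} the step is accurate and ends in the gate with $|\zeta'|\le1$ with probability at least $c_0\Lambda^{-n}$. Here $c_0$ does not depend on $n$. So with probability at least $(c_0\Lambda^{-n})^k$, after $k$ accurate steps we have $|\zeta|\le1$ and $R\ge(\Pi^n/2)^kR_0$.

From such a state $(R,z)$, continue with states $(R_l,z_l)$. Stop when a step is inaccurate, or the gate is missed, or $\Pi^{-nl}R_l$ leaves $[R/2,2R]$. By \eqref{eq:lin}, the total variations of $\Pi^{-nl}R_l$ and $(\Pi')^{-nl}z_l$ over the accurate steps have expectation $O(\sqrt R)$. So with probability at least $1/2$, no step is inaccurate, $\Pi^{-nl}R_l=R+O(\sqrt R)$, and $|z_l|/R_l\le C\Pi^{nls_\gamma}R^{-1/2}$. The gate is then not missed before $\Pi^{nls_\gamma}\ge c\sqrt R$. This takes time at least $cR^{(s_\gamma+1/2)/s_\gamma}$, during which $X$ avoids $D$. Therefore
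\[
\E_x\tau_D^s\ge c\Big(c_0\,\Pi^{-n(s_\gamma+1/2)}\,(\Pi^n/2)^{(s_\gamma+1/2)s/s_\gamma}\Big)^k\qquad\text{for all }k.
\]
Since $s>s_\gamma$, the quantity in parentheses exceeds one for large $n$.
\end{proof}

\subsection{A global drift inequality}

\begin{proposition}\label{prop:drift}
Let $0<s<s_*$. For large $r_0$, the hitting time of $\cT=\{|\bY|\le r_0\}\cup\{\bY\in\overline\cB\}$ satisfies $\E_x\tau_\cT^s\le C|\bY(x)|^{s+1/2}$.
\end{proposition}
\begin{proof}
Choose $\vartheta$, $n$ and the gates $\cB_\gamma$ of the expanding repelling cycles as in Lemma \ref{lem:repel}(i). Take $\cN$ as in \eqref{eq:N}, so thin that near the base point of $\gamma$ it is contained in $\cB_\gamma$. Choose $K$ with $KU_\gamma\ge|\bY|^s$ near the base points, which is possible because $|\zeta|\le C\sqrt R$. Set $U=0$ on $\cT$, and elsewhere
\[
U=\begin{cases}
KU_\gamma&\text{if }\bY\in\cN\cap\cB_\gamma,\\
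|\bY|^{s+1/2}&\text{if }\bY\in\cN\setminus\bigcup_\gamma\cB_\gamma,\\
|\bY|^s&\text{if }\bY\notin\cN.
\end{cases}
\]
Off $\cT$ we have $c|\bY|^s\le U\le C|\bY|^{s+1/2}$. We claim that for $x\notin\cT$ and $r=|\bY(x)|$ there is a stopping time $\tau\le Cr$ with
\begin{equation}\label{eq:drift}
\E_xU(X_\tau)\le\tfrac12U(x).
\end{equation}
By \eqref{eq:mart}, $\sup_{t\le Cr}|\bY_t|/r$ has bounded moments of all orders. Events of probability $e^{-cr}$ are thus negligible in \eqref{eq:drift}.

\paragraph{Case I: $\bY\in\cN\cap\cB_\gamma$.} Make one step. If it is accurate, it ends in $\cB_\gamma$ or outside $\cN$. In both cases $U\le KU_\gamma$, and Lemma \ref{lem:repel}(i) applies.

\paragraph{Case II: $\bY$ is elsewhere in $\cN$.} Run until the trajectory reaches the base wall. Outside a negligible event, we again have $U\le KU_\gamma\le Cr^{s+\vartheta/2}$, which is $o(r^{s+1/2})$.

\paragraph{Case III: $\bY\notin\cN$.} Let $\delta^s=1/8$ and $\mathcal O=\{|y|<\delta\}\cup\cB$. We first show that there is $T_0$ such that each trajectory with $|y(0)|=1$ and $y(0)\notin\cN$ meets $\mathcal O$ or a junction ray before $T_0$. If not, a limit of counterexamples avoids the open sets $\mathcal O$ and $\cN$ forever. By Proposition \ref{prop:PB}, it visits junction rays infinitely often. So it runs along a sliding wall into a junction ray. By Lemma \ref{lem:rules}(i), all nearby trajectories do the same, a contradiction.

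Now let $y$ be a limit as in Lemma \ref{lem:law}, started outside $\cN$, and let $\tau_{\mathcal O}$ be its hitting time of $\mathcal O$. By Proposition \ref{prop:PB}, each terminal arc reaches $\cB\cup\{0\}$ in finite time, and so does each arc of an attractor. Let $R_k$ be the height at the $k$th visit to a junction, or $0$ if this visit does not precede $\tau_{\mathcal O}$. Then $\tau_{\mathcal O}\le T_0+C\sum_kR_k$. Since $R_1$ is bounded and $\varrho(s)<1$, the moments $\E R_k^s$ decay geometrically. Hence $\tau_{\mathcal O}$ has a bounded $s$th moment, uniformly over all such limits. The same holds for an exponent slightly above $s$. So we can fix $T$ such that every such limit has
\[
\E\big[|y(T)|^s;\ y\text{ avoids }\mathcal O\text{ on }[0,T]\big]\le(1+CT)^s\,\PP(\tau_{\mathcal O}\ge T)\le\tfrac18 .
\]

Let $\tau$ be the minimum of $rT$ and the first time that $|\bY|\le\delta r$ or $\bY\in\overline\cB$. Avoiding $\mathcal O$ is a closed condition on paths. By the portmanteau theorem and uniform integrability,
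\[
\limsup_{r\to\infty}r^{-s}\,\E_x\big[|\bY_\tau|^s;\ \bY_\tau\notin\overline\cB\big]\le\tfrac14 .
\]
It remains to exclude $\bY_\tau\in\cN\setminus\overline\cB$. On the event of Lemma \ref{lem:shadow}, $\bY_\tau\notin\overline\cB$ implies $\tau\ge t_0r$ for a constant $t_0>0$. Consider the trajectories that start close to $\{|y|=1\}\setminus\cN$. By \eqref{eq:N} and compactness, they keep a fixed distance from $\cN$ at times in $[t_0,T]$, for as long as $|y|\ge\delta/2$. So the event is negligible. This proves \eqref{eq:drift}.

\medskip
Iterate these stopping times until one of them ends in $\cT$. The $k$th duration has $s$th moment at most $C2^{-k}U(x)$. Summing, by Minkowski's inequality if $s\ge1$ and by subadditivity if $s<1$, gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part (i).} By ellipticity, $X$ reaches each nonempty open subset of $P^\circ$ with a probability that is bounded below on compact sets of starting points. So Lemma \ref{lem:capture} gives $\PP_x(\Omega_\cA)>0$. It also shows that $h(x)=\PP_x(\bigcup_\cA\Omega_\cA)$ is at least some $c>0$ on $\cT$. The set $\cT$ is reached almost surely, so $h\ge c$ on $P^\circ$. By L\'evy's zero--one law, $h(X_t)$ converges to the indicator of $\bigcup_\cA\Omega_\cA$. This event therefore has probability one.

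\paragraph{Part (ii), finite moments.} Now $\cT$ is compact. From $\cT$, the process hits $D$ within unit time with probability at least $c>0$. If it fails, we wait for its next visit to $\cT$ and try again. By Proposition \ref{prop:drift}, the duration of the $k$th attempt, taken as zero after a success, has $s$th moment at most $C(1-c)^k$. So $\E_x\tau_D^s<\infty$ for $s<s_*$, and $X$ is recurrent.

\paragraph{Part (ii), infinite moments.} The set $P^\circ\setminus D$ is connected, so it suffices to treat starting points in some nonempty open subset of it. If $s>s_\gamma$ for some $\gamma$, we use Lemma \ref{lem:repel}(ii).

If $s>s_1$, choose an arc $\alpha$ in an irreducible block with spectral radius above one. For a loop $w$ at $\alpha$, let $\pi_w$ and $m_w$ be the products of its transition probabilities and of its multipliers. The sum of $\pi_wm_w^s$ over loops of length $l$ is unbounded in $l$, and loops with $m_w<2$ contribute at most $2^s$ to it. Fix $l$ such that the loops with $m_w\ge2$ contribute at least $3$.

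Call $l$ consecutive steps a good round if they are accurate and follow one of these loops. A good round increases $R$, and avoids $D$ when $R$ is large. By Lemmas \ref{lem:law} and \ref{lem:arc}, the final height $R'$ satisfies $\E[(R')^s;\text{good}]\ge2R^s$ for large $R$. After $k$ good rounds ending at height $R^{(k)}$, we have $\tau_D\ge cR^{(k)}$. Hence $\E_x\tau_D^s\ge c2^k$ for all $k$.

The last assertions follow from the classical dichotomy for recurrent, locally uniformly elliptic diffusions \cite[Chapter 4]{Kh}. If balls have finite mean hitting times, there is an invariant probability measure and the empirical measures converge to it almost surely. Otherwise there is none, and the fraction of time spent in any compact set tends to zero almost surely. \qed

\section{Examples on the cube}\label{sec:ex}

Let $P=[-1,1]^3$ and $x_i=\tanh(\xi_i/2)$, where $d\xi=f(x)\,dt+dB$ and $B$ is a standard Brownian motion in $\R^3$. Assumption \ref{as:ell} holds for every smooth $f$. At a vertex $x$, the exponents are the numbers $x_if_i(x)$.

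\paragraph{Example I: one cycle and two transitions.} The six vertices other than $\pm(1,1,1)$ form a hexagon of edges. Orient it and fix $\lambda>0$. At each of its vertices, give the exponent $-1$ to the coordinate that changes sign next, $2\lambda$ to the one that changed last, and $2-\lambda$ to the third. At $\pm(1,1,1)$ let all exponents be $-1$. Let $f^0$ be the multi-affine field with these exponents, and put
\[
f_i=f_i^0-K_1x_i\sum_{j\ne i}(1-x_j^2)-K_2x_i\prod_{j\ne i}(1-x_j^2).
\]
The $K_1$ term does not affect the motion along edges, and the $K_2$ term does not affect the motion along facets. Taking $K_1$ and then $K_2$ large makes all exponents of charged edges and facets negative.

The edges of the hexagon are crossing. List first the coordinate that vanishes next. Then each map \eqref{eq:passage} along the hexagon has the matrix
\[
\begin{pmatrix}2-\lambda&1\\2\lambda&0\end{pmatrix},
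\]
with eigenvalues $2$ and $-\lambda$. The eigenvector $(1,\lambda)$ gives a cycle with $\Pi=2^6$ and $\Pi'=\lambda^6$. There is no other cycle, since the chambers of $\pm(1,1,1)$ cannot be entered.

For $\lambda<2$, all arcs are terminal and converge to this cycle, which is the only attractor. For $\lambda>2$, the other six edges are sliding, and there is no junction and no attractor. Then $s_*=\log_2\lambda-1$. By Theorem \ref{thm:main}, the diffusion is
\[
\text{transient for }\lambda<2,\qquad\text{null recurrent for }2<\lambda<4,\qquad\text{positive recurrent for }\lambda>4 .
\]
No exponent changes sign at $\lambda=4$. The negative signs on edges and facets persist under small smooth perturbations, since Lemma \ref{lem:corr} turns them into strict inequalities $L(Y_i+CW(Y)+\phi)\le-\eta$. So null recurrence holds for an open set of coefficients.

\paragraph{Example II: a network.} Give all vertices negative exponents, so that all edges are sliding. Orient the edges of the dual octahedron so that each facet has two incoming and two outgoing edges. If $E=G_i\cap G_j$ is oriented from $i$ to $j$, arrange $v_i(E)=-1$ and $v_j(E)=m>1$ by changing $f$ near a point of $E^\circ$. Every facet is then a junction with two sinks. The twelve arcs form one network, with $\kappa=\log m$. The diffusion is transient, passes near the facets in a random order, and has empirical measures that do not converge.

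\appendix
\section{Appendix}

\begin{proposition}\label{prop:dense}
Fix $\sigma_k$ satisfying Assumption \ref{as:ell}. Every drift $b$ can be replaced by a smooth tangent drift satisfying Assumptions \ref{as:exp}, \ref{as:index} and \ref{as:flow}, with an arbitrarily small change of $a$ in the supremum norm.
\end{proposition}
\begin{proof}
Let $F$ be charged and $i\in I(F)$. In affine coordinates that include $(\rho_j)_{j\in I(F)}$, add to $b$ the field $-u\chi\rho_i\partial_{\rho_i}$, where $\chi\ge0$ is a bump at a point of $F^\circ$. The diffusions on faces of dimension at most $\dim F$ are unchanged. Among their exponents only $v_i(F)$ changes, by $u\mu_F(\chi)$. So we may adjust the exponents freely, in order of increasing dimension.

\paragraph{Vertices.} Almost every choice of vertex exponents is nonzero and satisfies Assumption \ref{as:index}. There are countably many itineraries, so we may treat them one at a time.

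Consider a path from a ray to a ray through chambers and crossing walls. Its last chamber has exponents $v_i>0>v_j,v_k$ and can be entered only by $\{y_i=0\}$. Let $w=y_k/y_j$ at entry. The passage ends with $y_k/y_i=(|v_j|w-|v_k|)/v_i$ if this is positive, and with $y_j/y_i=(|v_k|/w-|v_j|)/v_i$ otherwise. So increasing $|v_j|$ moves each exit from this chamber to the same side as increasing $w$ does. Passages preserve left and right, so the value of $w$ at the last entry is nondecreasing in $|v_j|$. Thus $|v_j|w-|v_k|$ is strictly increasing in $|v_j|$. It must vanish for the path to end on the ray, and this happens on a null set. This gives Assumption \ref{as:flow}(a).

A cycle visits each chamber at most once. Write its return matrix $Q=\left(\begin{smallmatrix}q_1&q_2\\q_3&q_4\end{smallmatrix}\right)$ in the entry coordinates $(y_1,y_2)$ of \eqref{eq:passage}. As the exponents of that vertex vary, $(q_1,q_3)$ ranges over an open set and $(q_2,q_4)$ is fixed. So the discriminant $(q_1-q_4)^2+4q_2q_3$ is almost never zero. The same is true of $\det(Q-I)$, unless $(q_2,q_4)=(0,1)$. In that case $\Pi=q_1$, which is almost never $1$. This gives (b).

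\paragraph{Edges.} Choose nonzero edge exponents such that no arc reaches $0$ along a wall. The itineraries of the arcs are then locally constant in these exponents. Freeze the probabilities $\pi$. Let $E=G_i\cap G_j$ be a sliding edge used by a network, with $v_j(E)<0$, and put $t=\log|v_i(E)/v_j(E)|$. An arc that ends along $E$ has $m_\alpha=y_i\pm e^ty_j$ or $m_\alpha=y_j-e^{-t}y_i$, where $y$ is its entry point into the wall. If $v_i(E)>0$, all these $\log m_\alpha$ are strictly increasing in $t$. If $v_i(E)<0$, all are strictly concave. So each frozen $\kappa$ is a nonconstant analytic function of the edge exponents. An arbitrarily small change makes them all nonzero.

Realize this change by bumps that have fixed traces on the edges and are supported within distance $\delta$ of them. The change is small, so \eqref{eq:Phi}, \eqref{eq:trap} and \eqref{eq:tight} hold uniformly in $\delta$. As $\delta\to0$, the coefficients are eventually unchanged on each compact subset of an open facet. Hence the functions $h_S$ converge locally uniformly to the unperturbed ones. By \eqref{eq:tight}, $\pi(E,S)$ is within $Ce^{-\epsilon K}$ of an average of $h_S$ over $\Delta_{k,K}$, so it converges too. This gives (c) for small $\delta$.

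\paragraph{Facets.} Finally, make the exponents of the charged facets nonzero. This changes none of the diffusions on the boundary.
\end{proof}

\end{document}
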